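# Optimal On-Line Selection of an Increasing Subsequence with Lookahead: From the Normal Law to the Tracy–Widom Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** An increasing subsequence is selected from $n$ independent observations by a decision maker who can see $m$ observations ahead. For $\sqrt n\log n\le m=o(n)$, we show that the optimal mean is $2\sqrt n-(\kappa+o(1))n^{5/6}m^{-2/3}$ and that the number of optimal selections is asymptotically normal on the scale $n^{1/3}m^{-1/6}$. Normality fails when $m$ is proportional to $n$, and the off-line Tracy–Widom limit holds if and only if $m/n\to1$. The proof combines dynamic programming with the geometry of last passage percolation.

## 1. Introduction

A decision maker is shown independent random variables $X_1,\dots,X_n$ with a known continuous distribution, which we may take to be uniform on $[0,1]$, and must select an increasing subsequence. The variables are accepted or rejected in order, and each decision is final. The decision about $X_i$ may use all of $X_1,\dots,X_{\min(i+m,n)}$, where $0\le m\le n$ is the *lookahead*. We write $L_{n,m}(\pi)$ for the number of selections made by a policy $\pi$. Backward induction gives an optimal policy $\pi^*$, and we set
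$$v(n,m)=\mathbb E L_{n,m}(\pi^*)=\sup_\pi \mathbb E L_{n,m}(\pi).$$

The two extreme cases are well understood. For $m=0$, Arlotto, Nguyen and Steele (2015) proved that
$$(2n)^{-1/4}\{L_{n,0}(\pi^*)-\sqrt{2n}\}\Longrightarrow N(0,1/3).\tag{1}$$
For $m=n$ one obtains the length $L_n$ of the longest increasing subsequence, and Baik, Deift and Johansson (1999) proved that
$$n^{-1/6}\{L_n-2\sqrt n\}\Longrightarrow \mathrm{TW},\tag{2}$$
with convergence of moments, where TW has the GUE Tracy–Widom law. Our goal is to find where one behavior gives way to the other.

**Theorem 1** (Central Limit Theorem with Lookahead). *There are absolute constants $0<\kappa<0.761$ and $0<\sigma^2<\infty$ such that, whenever $\sqrt n\log n\le m=o(n)$,*
$$v(n,m)=2\sqrt n-(\kappa+o(1))\,n^{5/6}m^{-2/3}\tag{3}$$
*and*
$$\frac{L_{n,m}(\pi^*)-v(n,m)}{n^{1/3}m^{-1/6}}\Longrightarrow N(0,\sigma^2).\tag{4}$$
*The limit (4) also holds for all policies with mean $v(n,m)-o(n^{1/3}m^{-1/6})$.*

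Thus a lookahead slightly longer than $\sqrt n$ recovers the off-line mean to first order. As $m$ grows from $\sqrt n$ to $n$, the scale in (4) falls from the $n^{1/4}$ of (1) to the $n^{1/6}$ of (2). The limit law changes only at the very end of this range.

**Theorem 2** (The End of the Gaussian Range).

*(i) If $\liminf m/n>0$, then no centering and scaling of $L_{n,m}(\pi^*)$ gives a nondegenerate normal limit.*

*(ii) One has $n^{-1/6}\{L_{n,m}(\pi^*)-2\sqrt n\}\Rightarrow \mathrm{TW}$ if and only if $m/n\to1$.*

We derive Theorem 1 from its Poisson analog, which needs no logarithm. In the Poisson model, observations arrive at rate one during $[0,n]$, and the decision about an arrival at time $t$ may use all arrivals up to time $t+m$. The optimal mean is denoted by $\tilde v(n,m)$.

**Theorem 3** (The Poisson Model). *The conclusions of Theorem 1 hold for the Poisson model whenever $m/\sqrt n\to\infty$ and $m/n\to0$.*

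### Background: Earlier Work and Sources of Ideas

Samuels and Steele (1981) introduced the on-line problem and showed that $v(n,0)\sim\sqrt{2n}$. Bruss and Delbaen (2004) proved a central limit theorem for its Poisson version, and Gnedin and Seksenbayev (2021) obtained fine expansions of the mean and variance. Arlotto and Steele (2014) proved a central limit theorem for alternating selections by comparing the optimal policy in $L^2$ with a simpler one, and we follow that general plan. On-line embedding of arbitrary patterns was recently studied by Altschuler, Dubroff and Tikhomirov (2026). None of these works allows lookahead.

Our question comes from Arlotto, Nguyen and Steele (2015), who remark that it is hard to see why the on-line restriction should turn the Tracy–Widom law into the normal law. The theorems above give an explanation. Each of the $n/m$ lookahead windows contributes a fluctuation of Tracy–Widom size, and the optimal policy forgets its past within a bounded number of windows. The nearest result we know is by Dey, Joseph and Peled (2024), who find Gaussian fluctuations for the longest increasing path in a thin diagonal strip. Their restriction is geometric, and their optimization is off-line.

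Several of our tools are borrowed. Replacing a constraint by a price goes back to Bruss and Robertson (1991) and Gnedin (1999). The Bellman martingale is used as in Arlotto and Steele (2011). Lemma 4 follows the chaining method of Basu, Sidoravicius and Sly (2014), and Lemma 7 adapts a stopping argument of Garsia (1973). For coalescence of off-line geodesics, and for the use of the BK inequality on disjoint geodesics, see Basu, Sarkar and Sly (2019) and Basu, Hoffman and Sly (2022). Their results do not apply here, because an optimal adapted path need not be a geodesic.

### Plan of the Analysis

Section 2 replaces the upper bound on the selected values by a price. Section 3 shows that the value functions of the priced problem are linear in the remaining time, up to bounded errors. The two main difficulties are that optimal paths might remember their starting state, and that nearly tied decisions might carry different risks. Section 4 excludes the first by a coalescence theorem. Sections 5 and 6 exclude the second by a symmetry of the directed landscape, and they prove the central limit theorem for the priced problem. Section 7 restores the constraint, and Section 8 returns to samples of fixed size.

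## 2. A Dynamic Program with a Price on Height

Take a unit Poisson process in the plane, with coordinates called time and height. Fix a large $\lambda$, and let $(t,x)$ denote the point with time $\lambda t$ and height $\lambda t+2\lambda^{2/3}x$. From now on we call $t$ the time and $x$ the *position*.

A *curve* is a function $\gamma$ whose height $X(t)=\lambda t+2\lambda^{2/3}\gamma(t)$ is nondecreasing and right-continuous. It *collects* a Poisson point with time $t$ and height $h$ if $X(t-)\le h\le X(t)$. Its *reward* is
$$R(\gamma;s,t)=\lambda^{-1/3}\big\{\#(\text{points collected in }(s,t])-\lambda(t-s)-(X(t)-X(s))\big\}.$$
Let $S(s,x;t,z)$ be the largest reward of a curve from $(s,x)$ to $(t,z)$, or $-\infty$ if there is no such curve. A maximizer is a *geodesic*. The indicator of collection equals $\mathbf 1(X(t)\ge h)-\mathbf 1(X(t-)>h)$, so on every time interval
$$R(\gamma\wedge\gamma')+R(\gamma\vee\gamma')=R(\gamma)+R(\gamma').\tag{5}$$

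Let $\mathcal F_t$ be generated by the points up to time $t$ and by independent auxiliary randomness, with the usual augmentation. A *path* is a curve adapted to $(\mathcal F_{t+1})$, and stopping times refer to this filtration. In particular, a path can follow any geodesic of duration at most one whose endpoints are known when it begins.

Fix a horizon $T$. For a stopping time $\nu$ and an $\mathcal F_{\nu+1}$-measurable position $\xi$, the value is
$$V(\nu,\xi)=\operatorname*{ess\,sup}_{\gamma(\nu)=\xi}\mathbb E[R(\gamma;\nu,T)\mid\mathcal F_{\nu+1}].$$
The *deficit* of a path is
$$D(\gamma;s,t)=\mathbb E[V(s,\gamma(s))-R(\gamma;s,t)-V(t,\gamma(t))].$$
By the principle of optimality, the expression in brackets has nonnegative conditional mean given $\mathcal F_{s+1}$. Deficits add over time and satisfy the analog of (5). We consider only paths of finite deficit.

We also need the values with a fixed start and with a start chosen after seeing the first window:
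$$f(\tau)=\sup_{\gamma(0)=0}\mathbb ER(\gamma;0,\tau),\qquad a(\tau)=\sup_\gamma\mathbb E[R(\gamma;0,\tau)-|\gamma(0)|].$$
If $y$ is $\mathcal F_t$-measurable, the later points seen from $(t,y)$ form a Poisson process independent of $\mathcal F_t$. We call $(t,y)$ a *fresh start*. Independent information does not change an optimal value, as one sees by conditioning on it. Hence a fresh start is worth $f(T-t)$, and every path satisfies
$$\mathbb E[R(\gamma;t,T)-|\gamma(t)-y|\mid\mathcal F_t]\le a(T-t).\tag{6}$$
Note that $(t,\gamma(t-1))$ is a fresh start, while $(t,\gamma(t))$ in general is not.

To connect this with the Poisson selection problem, put
$$T=n/m,\qquad\lambda_0=m/\sqrt n,$$
so that $\lambda_0^{1/3}T=n^{5/6}m^{-2/3}$ and $\lambda_0^{1/3}\sqrt T=n^{1/3}m^{-1/6}$. For any $\lambda$, stretch $[0,n]\times[0,1]$ to $[0,\lambda T]\times[0,m/\lambda]$. This preserves area, and the lookahead becomes one unit of our time. The running maximum of a policy, with a final jump to the *ceiling* $m/\lambda$, is a path $\gamma$ from $(0,0)$. The number of selections is
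$$U(\lambda)+\lambda^{1/3}\{R(\gamma;0,T)-f(T)\},\qquad U(\lambda):=\lambda T+\frac n{\lambda T}+\lambda^{1/3}f(T).\tag{7}$$
In particular, $\tilde v(n,m)\le U(\lambda)$ for every $\lambda$.

We use three known facts.

**(F1)** If $\Lambda$ is the length of the longest increasing chain of Poisson points in a rectangle of area $\rho^2$, then $\mathbb P(|\Lambda-2\rho|\ge z)\le C\exp(-c\min\{z^{3/2}\rho^{-1/2},z\})$. This follows from Baik, Deift and Johansson (1999, Lemma 7.1).

**(F2)** As $\lambda\to\infty$, $S$ converges in law, uniformly on compact subsets of $\{s<t\}$, to the directed landscape $\mathcal L$ (Dauvergne and Virág 2021). This field is continuous, with independent increments in time. For fixed $s<t$, the law of $\mathcal L(s,x;t,z)+(z-x)^2/(t-s)$ is invariant under separate translations of $x$ and $z$, and its marginals are those of $(t-s)^{1/3}\mathrm{TW}$ (Dauvergne, Ortmann and Virág 2022).

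**(F3)** The law of TW has full support, and $\log\mathbb P(\mathrm{TW}>x)\sim-\frac43x^{3/2}$ (Tracy and Widom 1994). Moreover, $\sup_z\mathcal L(0,0;t,z)$ is a multiple of a GOE Tracy–Widom variable (Johansson 2003). Its mean is $-\kappa_0t^{1/3}$, where $\kappa_0=0.7600\ldots$.

Throughout, $\lambda$ is large, and the positive constants $c,C$ do not depend on $\lambda$ or $T$. A time interval that would pass the horizon is cut off there. We put
$$Q(d)=\min\{d^2,\lambda^{1/3}|d|\},\qquad\phi(b)=\min\{b^{3/2},\lambda^{1/3}b\}.$$

**Lemma 4** (Uniform Passage Bounds). *There is a variable $B\ge1$, determined by the points with times in $[0,2]$, such that $\mathbb P(B>b)\le Ce^{-c\phi(b)}$ and, for all $0\le s\le t\le2$ and all $x,z$,*
$$S(s,x;t,z)\le B+|x|^{1/3}-9|z-x|-cQ(z-x),\tag{8}$$
$$S(s,x;t,z)\ge-B-|x|^{1/3}\quad\text{if }S\text{ is finite and }|z-x|\le(t-s)^{2/3}.\tag{9}$$

*Proof.* Let $B$ be the least admissible constant. We first obtain (9) on the longer interval $[-1,3]$, with a small multiple of $|x|^{1/3}$.

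The grid of level $k$ is $8^{-k}\mathbb Z\times4^{-k}\mathbb Z$. Let $k_0$ be the least $k$ with $8^{-k}\le(t-s)/8$, and let $k_1$ be the largest $k$ with $\lambda8^{-k}\ge10^6$. If $k_0>k_1$, the two endpoints are a bounded distance apart in the original plane, so $S\ge-C$.

Otherwise, for $k_0\le k\le k_1$, choose grid points $p_k,q_k$ of level $k$ with positions within $4^{-k}$ of $x,z$ respectively. Choose their times between $2\cdot8^{-k}$ and $3\cdot8^{-k}$ after $s$ and before $t$. Join
$$(s,x),\ p_{k_1},\dots,p_{k_0},\ q_{k_0},\dots,q_{k_1},\ (t,z)$$
by geodesics. The first and last links have reward at least $-C$. Every other link has, for some $k$, duration of order $8^{-k}$ and displacement $O(4^{-k})$, and each $k$ occurs at most three times. There are $O(32^k)$ possible links of level $k$ near each integer position $i$. By (F1), such a link has reward below $-C2^{-k}-u$ with probability at most $C\exp(-c(2^ku)^{3/2})$. Take $u$ to be a small multiple of $2^{-k/2}(b+|i|^{1/3})$ and sum over all links.

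For (8), let $i,j$ be the integers nearest to $x,z$. Then
$$S(s,x;t,z)\le S(-1,i;3,j)-S(-1,i;s,x)-S(t,z;3,j),$$
and we have just bounded the last two terms. A rectangle with sides $p,q$ has $2\sqrt{pq}-p-q=-(\sqrt p-\sqrt q)^2$, so the first term is centered at or below $-cQ(j-i)$. Let $u$ be a small multiple of $b+|i|^{1/3}+Q(j-i)$. By (F1), the first term exceeds its center by $u$ with probability at most $Ce^{-c\phi(u)}$. Summing over $i,j$ completes the proof, since part of $Q$ absorbs the linear term when $\lambda$ is large. ∎

For a fresh start $(t,y)$, we write $B(t,y)$ for the translate of $B$. It is independent of $\mathcal F_t$. By concatenation, (9) also gives $S\ge-C_{b,\delta}(B+|x|^{1/3})$ when $|z-x|\le b$, $t-s\ge\delta$, and $\lambda$ is large.

## 3. Geometry of the Optimal Paths and Value Functions

The identity (5) gives a canonical choice of optimal path.

**Lemma 5** (Lowest Optimal Paths). *From every integrable starting position there is a lowest optimal path. Its height changes only by jumps to the points it collects. Two such paths preserve their order, and they stay together once they meet. From a fresh start, the path is a fixed function of the later points seen from that start.*

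*Proof.* Iterating (8) bounds $R(\gamma;s,T)+|\gamma(T)-\gamma(s)|$ above by a single integrable variable. Take paths $\gamma_k$ with deficits at most $2^{-k}$. By (5), $\gamma_k\wedge\dots\wedge\gamma_l$ has deficit at most $2^{1-k}$. Let $l\to\infty$ and then $k\to\infty$.

The number of points on the completed graph of a monotone function is upper semicontinuous under pointwise limits. By Fatou's lemma, the points on the limiting graph earn the optimal value. The staircase through these points is an optimal path.

Optimal paths are closed under minima and decreasing limits, so there is a lowest one, and it must equal its own staircase. Order is preserved by (5). If two lowest paths meet, exchanging their continuations preserves optimality, so the continuations agree. The last assertion follows by conditioning on the past. ∎

The next lemma says that a position chosen with knowledge of the window has only a bounded advantage over a fresh start.

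**Lemma 6** (Bounded Value of a Head Start). *We have $0\le a(\tau)-f(\tau)\le C$, and $|f(\tau+u)-f(\tau)|\le C$ for $0\le u\le2$. If $(t,y)$ is a fresh start and $t\le\nu\le t+1$, then*
$$|V(\nu,\xi)-f(T-t)|\le C\,\mathbb E[B(t,y)\mid\mathcal F_{\nu+1}]+C|\xi-y|^{1/3}.\tag{10}$$

*Proof.* A path for horizon $\tau$ may be taken to ignore all later points, and it then ends at a fresh start. Hence
$$f(\tau+u)\ge f(\tau)+f(u),\qquad a(\tau+u)\ge a(\tau)+f(u).$$
Lemma 4 bounds $f$ and $a$ on $[0,2]$, while (6) and (8) give $a(\tau+1)\le a(\tau)+C$. Thus $|a(\tau+u)-a(\tau)|\le C$ for $u\le2$.

For $\tau\ge2$, let $\gamma$ come within $1$ of attaining $a(\tau)$. Put $r=R(\gamma;0,1)$ and $Y=\mathbb E[R(\gamma;1,\tau)\mid\mathcal F_2]$. By (8) and (6),
$$r\le B+|\gamma(0)|^{1/3}-9|\gamma(1)-\gamma(0)|,\qquad Y\le B+|\gamma(1)|^{1/3}+a(\tau-2).$$
Since $\mathbb E[r+Y-|\gamma(0)|]\ge a(\tau)-1$, it follows that
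$$\mathbb E\big[|\gamma(0)|+|\gamma(1)|+|r|+|Y-a(\tau)|\big]\le C.$$
Choose a constant $b$ for which $p=\mathbb P(|\gamma(1)|\le b)\ge1/2$.

We now try to catch $\gamma$ from the origin. If $\gamma(0)\ge0$, follow $\alpha\wedge\gamma$, where $\alpha$ is a geodesic from $(0,0)$ to $(1,b)$. Otherwise follow $\alpha\vee\gamma$, where $\alpha$ goes to $(1,-b)$. By (5) and (8), the reward is at least $R(\alpha)+r-B-|\gamma(0)|^{1/3}$, which has mean at least $-C$.

If $|\gamma(1)|\le b$, we have caught $\gamma$, and we follow it. If not, we take a geodesic to the same position at time $2$, which is a fresh start. Therefore
$$f(\tau)\ge p\,a(\tau)+(1-p)f(\tau-2)-C.$$
This gives $(a-f)(\tau)\le C+\frac12(a-f)(\tau-2)$, so $a-f$ is bounded.

For the lower bound in (10), follow geodesics from $(\nu,\xi)$ through $(t+1,\xi)$ to the fresh start $(t+2,\xi)$. For the upper bound, use (8) until time $t+2$ and then (6) with $y=\xi$. ∎

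Consider a path from a fresh start at an integer time, and extend its position as a constant to earlier times. For integer $t$, put
$$Z_t=\sup_{t\le u\le t+1}\max\{|\gamma(u)-\gamma(t)|,\,-R(\gamma;t,u)\},\qquad D_t=D(\gamma;t,t+1),$$
with both equal to zero before the start. Let $\bar D_t=\sum_{i\le t}2^{i-t}D_i$. It will matter that the tail exponent in the next lemma, which is $3/5$ for large $\lambda$, exceeds $1/2$.

**Lemma 7** (Tails of Losses and Displacements). *For all $\ell\ge0$,*
$$\mathbb E(Z_t-\ell)^+\le C\exp\{-c\phi(\ell^{2/5})\}+C\bar D_t.\tag{11}$$

*Proof.* Put $w=B(t,\gamma(t-1))+(Z_{t-1}+Z_t)^{1/3}$. For $l>0$, let $\nu$ be the infimum of the times at which the maximum defining $Z_t$ exceeds $l$. Thus $\nu$ is finite exactly when $Z_t>l$. Let $r(u)$ be the reward over $[\nu,u]$, including the jump at $\nu$. By (8),
$$r(u)\le w-9|\gamma(u)-\gamma(\nu-)|,\qquad r(t+1)\le r(u)+w.$$
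Hence $Z_t-l\le2w-r(t+1)$. The same bound from time $t$ shows inductively that $Z_t$ is integrable.

We could omit the jump at $\nu$ and continue optimally from $\gamma(\nu-)$. This gains at most $D_t$, so
$$\mathbb E[V(\nu,\gamma(\nu-))-r(t+1)-V(t+1,\gamma(t+1));\ Z_t>l]\le D_t.$$
With (10), we obtain
$$q_t(l):=\mathbb E(Z_t-l)^+\le D_t+C\,\mathbb E[w;\ Z_t>l].$$
Letting $l\downarrow0$ and iterating in $t$ gives $q_t(0)\le C(1+\bar D_t)$.

Now take $\ell$ large and $b=\ell^{2/5}$. Then
$$Cw\le C'b+C(B(t,\gamma(t-1))-b)^++\tfrac14(Z_t-\ell)^++\tfrac14(Z_{t-1}-\ell)^+.$$
Therefore $q_t(l)\le-C'b\,q_t'(l)+h$ for almost every $l$, where
$$h=D_t+Ce^{-c\phi(b)}+\tfrac14q_t(\ell)+\tfrac14q_{t-1}(\ell).$$
Integration gives $q_t(\ell)\le h+q_t(0)e^{-\ell/(C'b)}$. Thus $q_t(\ell)\le\frac13q_{t-1}(\ell)+C\bar D_t+Ce^{-c\phi(b)}$, and iteration proves (11). ∎

We record two consequences. Applying (10) along an optimal path gives $f(\tau+u)\le f(\tau)+f(u)+C$. Since $f$ is also superadditive, there is a bounded quantity $g=g(\lambda)$ such that
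$$-g\tau-C\le f(\tau)\le-g\tau\qquad\text{for all }\tau\ge0.\tag{12}$$
Also, an optimal path has zero conditional deficit. By (8) and (10), its displacements $d_t=|\gamma(t)-\gamma(t-1)|$ therefore satisfy
$$\mathbb E[d_{t+1}\mid\mathcal F_t]\le C+\tfrac12\mathbb E[d_t\mid\mathcal F_t].\tag{13}$$

## 4. Optimal Paths Coalesce

An exceptionally good chain in the window should attract two nearby optimal paths and force them to meet. The danger is that the paths react while the chain is being revealed, and move far away. We therefore put the chain in a strip of short duration $\delta$. Its probability is then about $\exp(-C\delta^{-1/2})$, while a large reaction has probability at most $\exp(-c\delta^{-3/5})$.

**Proposition 8** (Coalescence). *For all $b,\epsilon>0$ there is an integer $k$ with the following property. For all large $\lambda$ and all $T\ge k$, the lowest optimal paths $\beta^\pm$ from $(0,\pm b)$ meet by time $k$ with probability at least $1-\epsilon$.*

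*Proof.* Consider a curve that crosses a time strip of duration $\delta$, from position $z$ to position $z'$. Its *score* relative to $y$ is its reward plus $|z'-z|-|z-y|$. We first show that, for fixed $u>0$ and $\delta\to0$,
$$\limsup_{\lambda\to\infty}\mathbb P(\text{some curve has score}\ge u)\le\exp\{-(\tfrac43-o(1))u^{3/2}\delta^{-1/2}\}.\tag{14}$$

Take $y=0$ and use the coordinates of $\delta\lambda$ in place of $\lambda$. The event becomes
$$S(0,z;1,z')+\delta^{1/3}(|z'-z|-|z|)\ge u\delta^{-1/3}\quad\text{for some }z,z'.$$
By (8), a pair with $\max(|z|,|z'|)>\delta^{-2}$ requires $B\ge1/\delta$, which is negligible. Cover the remaining pairs by $O(\delta^{-4})$ unit squares with integer centers $(i,j)$, and fix $\theta>0$. With probability at least $1/2$, independently of the strip, we have
$$S(-\theta,i;0,z)+S(1,z';1+\theta,j)\ge-C_\theta$$
throughout a given square. That square therefore contributes at most
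$$2\,\mathbb P\big(S(-\theta,i;1+\theta,j)\ge u\delta^{-1/3}-|j-i|-C_\theta\big).$$
In the limit (F2), the parabola absorbs $|j-i|$. Since $\theta$ is arbitrary, (F3) gives (14).

Next, for either path $\beta$, every integer $t\ge2$, and large $\lambda$, we claim that
$$\mathbb P(|\beta(t)-\beta(t-\delta)|>1)\le C\exp(-c\delta^{-3/5}).\tag{15}$$
Apply (8), with $\delta\lambda$ in place of $\lambda$, from the fresh start $(t-\delta,\beta(t-2))$. On the event in (15), it gives
$$R(\beta;t-\delta,t)\le B'+(Z_{t-2}+Z_{t-1})^{1/3}-c/\delta,$$
where $B'$ is the variable of Lemma 4 at that scale. On the other hand, subtracting $R(\beta;t-1,t-\delta)$ from $R(\beta;t-1,t)$ gives
$$R(\beta;t-\delta,t)\ge-Z_{t-1}-B(t-1,\beta(t-2))-Z_{t-2}^{1/3}.$$
So one of these variables exceeds $c/\delta$, and (15) follows from Lemmas 4 and 7.

Now suppose that the paths fail to meet by time $k$ with probability greater than $\epsilon$. Fix an integer $2\le t<k$, and put $y=\beta^-(t-\delta)$. By translation invariance, the nonnegative difference $\beta^+-\beta^-$ has mean $2b$ at all times. Together with Lemmas 4 and 7, this gives constants $b_1,A$, independent of $t$, $k$ and $\delta\le1/2$, such that the following event $E\in\mathcal F_{t+1-\delta}$ has probability at least $\epsilon/2$:

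- $0<\beta^+(t-\delta)-y\le b_1$;
- for all $|x-y|\le b_1+1$ and all $z$, we have $S(t,x;t+1-\delta,y)\ge-A$ and $S(t,x;t+1-\delta,z)\le A-2|z-y|$.

For a large constant $h$, let $E'$ be the event that, in the strip $(t+1-\delta,t+1]$ and with scores relative to $y$:

- the geodesic from $y$ to $y$ has reward at least $h$;
- no curve has score above $h+1$;
- no two curves that collect disjoint sets of points both have score at least $0.9h$.

This event is independent of $E$. The first requirement has limiting probability $\exp\{-(\frac43+o(1))h^{3/2}\delta^{-1/2}\}$. The failure probabilities of the other two are negligible by comparison. This follows from (14), the BK inequality for Poisson processes (van den Berg 1996), and $2(0.9)^{3/2}>1$.

Let $G\in\mathcal F_{t+1}$ be the part of $E\cap E'$ on which $|\beta^\pm(t)-\beta^\pm(t-\delta)|\le1$ for both paths. Given $h$, the bound (15) lets us choose $\delta$ so that $\mathbb P(G)\ge c_0>0$ for large $\lambda$, uniformly in $t$ and $k$.

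On $G$, either path $\beta$ could go from its position at time $t$ to $(t+1-\delta,y)$, and then to the fresh start $(t+1,y)$. Thus
$$V(t,\beta(t))\ge h-A+f(T-t-1).$$
On the other hand, optimality, the definition of $E$, and (6) give
$$V(t,\beta(t))\le A+\mathbb E[\text{score of }\beta\mid\mathcal F_{t+1}]+a(T-t-1).$$
So the score of $\beta$ is at most $h+1$ and has conditional mean at least $h-2A-C$. Choose $h$ so large that, by Markov's inequality, the score is below $0.9h$ with conditional probability at most $1/4$.

With conditional probability at least $1/2$, both scores are then at least $0.9h$. In that case the paths collect a common point, and so they meet. Hence their first meeting falls in $(t-1,t+1]$ with probability at least $c_0/2$. Summing over $t$ gives $(k-2)c_0/2\le2$, which fails for large $k$. ∎

**Lemma 9** (Diffusive Bound). *The lowest optimal path $\beta$ from $(0,0)$ satisfies $\operatorname{Var}\beta(t)\le Ct$ for integer $t\le T$.*

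*Proof.* Divide time into periods of length $p=k+1$. Let $\omega_j$ be the points of period $j$, seen from the fresh start $(jp,y_j)$ with $y_j=\beta(jp-1)$. The $\omega_j$ are independent and identically distributed, and they determine $\beta$ recursively.

Call $j$ a *renewal* if $d_{jp}\le b$ and the lowest optimal paths from $(jp,y_j\pm b)$ meet by time $jp+k$. The second condition depends only on $\omega_j$. After time $jp+k$, the path $\beta$ then agrees with the lowest optimal path from $(jp,y_j)$. Its later increments are therefore a fixed function of $\omega_j,\omega_{j+1},\dots$.

Resample $\omega_i$, and use primes for the resulting path. Let $J$ be the first common renewal after $i$, or the last period if there is none. For $j>i$, let $e_j$ be the conditional mean of $d_{jp}+d'_{jp}$ given all earlier periods of both paths. By (13), the conditional mean of $e_{j+1}$ is at most $C_1+e_j/2$, where $C_1$ does not depend on $p$.

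Take $b=32C_1$, and choose $k$ from Proposition 8 with $\epsilon=1/4$. Whenever $e_j\le8C_1$, a common renewal then has conditional probability at least $1/2$. Considering $e_j\le8C_1$ and $e_j>8C_1$ separately, we find that the mean of $(4C_1+e_j)\mathbf 1(J\ge j)$ shrinks by a factor of $3/4$ at each step. So $J-i$ has geometric tails.

The difference $|\beta(t)-\beta'(t)|$ is at most the sum of the displacements of both paths in periods $i-1$ through $J$. Its second moment is bounded by Lemma 7, and the Efron–Stein inequality completes the proof. ∎

## 5. The Selection Problem at Infinity

We now consider sequences along which $\lambda\to\infty$ and $T\to\infty$. Paths $\gamma$ from $(0,0)$ are called *efficient* if $D(\gamma;0,T)=o(T)$. A *mesh* is a number $\delta=1/k$ with $k$ a positive integer. Let $R^\delta(\gamma)$ be the reward obtained by joining the positions of $\gamma$ at the times $\delta\mathbb Z$ by geodesics, so that $R^\delta\ge R$.

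**Proposition 10** (The Limiting Rate and the Absence of Drift). *As $\lambda\to\infty$, $g(\lambda)$ converges to a constant $\kappa\in(0,\kappa_0]$. For efficient paths and every mesh $\delta$,*
$$\mathbb E[(R^\delta-R)(\gamma;0,\lfloor T\rfloor)]\le(\delta+o(1))T,\qquad\sum_{i\le\lfloor T\rfloor/\delta}\big|\mathbb E[\gamma(i\delta)-\gamma((i-1)\delta)]\big|=o(T).\tag{16}$$

*Proof.* Fix $\delta=1/k$, an integer $H$, and numbers $|c_i|\le1$. Define
$$A_\lambda(\mathbf c)=\sup\mathbb E\Big[\sum_{i=1}^{kH}\big\{S((i-1)\delta,x_{i-1};i\delta,x_i)+c_i(x_i-x_{i-1})\big\}-|x_0|\Big],$$
where $x_i$ is $\mathcal F_{i\delta+1}$-measurable. Define $A(\mathbf c)$ in the same way with $\mathcal L$ in place of $S$. There the supremum is over bounded rules in which $x_i$ depends on the first $i+k$ of the $kH$ sheets $\mathcal L((i-1)\delta,\cdot\,;i\delta,\cdot)$. We claim that
$$A_\lambda(\mathbf c)\to A(\mathbf c)=A(\mathbf 0)+\frac\delta4\sum_ic_i^2.\tag{17}$$

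By (8), a nearly optimal rule has $\mathbb E\max_i|x_i|\le C_{k,H}$. Freeze it just before it first leaves $[-b,b]$, and use the zero rule if $|x_0|>b$. The rule changes with probability $O(1/b)$. By (8) and (9), the loss on that event is at most a sum of $B$-variables plus $O(b^{1/3})$. So the expected loss tends to zero as $b\to\infty$, uniformly in large $\lambda$.

Use (F2) to couple each Poisson strip with a sheet, independently for different strips. By Lemma 4, the uniform error on $[-b,b]^2$ tends to zero in $L^1$. Either member of a coupled pair can be generated from the other by independent randomization, so revealing both changes neither value. This proves the convergence in (17). For the identity, add $\frac\delta2\sum_{l\le i}c_l$ to $x_i$ and use the translation invariance in (F2).

Clearly $A_\lambda(\mathbf 0)\ge f(H)$. Conversely, joining the $x_i$ by geodesics produces a path for the parameter $\lambda'=(1+\delta)\lambda$. By Lemma 6 and (12),
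$$-g(\lambda)H-C\le A_\lambda(\mathbf 0)\le-(1+\delta)^{-2/3}g(\lambda')H+C.\tag{18}$$
The middle term converges as $\lambda\to\infty$. Letting $H\to\infty$ and then $\delta\to0$ shows that $\limsup g=\liminf g=:\kappa$.

We have $f(\tau)\le\mathbb E\sup_zS(0,0;\tau,z)$, with equality at $\tau=1$. By (F2), (F3) and (8), the right side tends to $-\kappa_0\tau^{1/3}$. Hence (12) gives $\kappa\le\kappa_0$, and it also gives $\kappa\tau+C\ge\kappa_0\tau^{1/3}$ for all $\tau$. Thus $\kappa>0$.

Finally, cut an efficient path into pieces of duration $H$. On the piece beginning at $s$, measure positions from $\gamma(s-1)$. The starting penalty then has mean at most $C(1+\bar D_{s-1})$. Apply (17) and (18) with $c_i=\pm\epsilon$, where the sign is that of the corresponding mean increment. Sum over the pieces; the incomplete last piece contributes $o(T)$ by Lemmas 4 and 7. Since $\mathbb ER(\gamma;0,\lfloor T\rfloor)=-\kappa T+o(T)$, we get
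$$\mathbb E[R^\delta-R]+\epsilon\sum_i\big|\mathbb E[\gamma(i\delta)-\gamma((i-1)\delta)]\big|\le\{\delta+\epsilon^2/4+C/H+o(1)\}T.$$
This proves the first part of (16). The sum can only increase when the mesh is refined. So we may let $H\to\infty$, refine the mesh, and let $\epsilon\to0$ to obtain the second part. ∎

## 6. Efficient Paths Obey a Central Limit Theorem

Fix an integer block length $K$ and put $s_j=jK$. We write $\operatorname{Av}$ for the average over $1\le j<\lfloor T/K\rfloor$.

If two nearly optimal continuations could separate, their maximum and minimum would also be nearly optimal, and one of them would have a drift. The next lemma turns this into a contradiction with (16).

**Lemma 11** (No Branching). *There are numbers $\epsilon_k\to0$ with the following property. Let $k<K$, let $\beta_j$ be the lowest optimal path from a fresh start at time $s_j$, and let $\alpha_j$ be a path that agrees with $\beta_j$ until time $s_j+k$. If $\sum_jD(\alpha_j;s_j,s_{j+1})=o(T)$, then for every mesh $\delta$ and every $\eta>0$,*
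$$\limsup\operatorname{Av}\mathbb P\big(|\alpha_j(u)-\beta_j(u)|>\eta\text{ for some }u\in\delta\mathbb Z\cap[s_j,s_{j+1}]\big)\le\epsilon_k.$$

*Proof.* Seen from its start, the pair $(\alpha_j,\beta_j)$ is a function of the later points and of independent randomness. A copy can therefore be launched from any fresh start at time $s_j$.

We build one path $\Gamma$ block by block, letting it act optimally outside the blocks. Launch a copy of the pair from $(s_j,\Gamma(s_j-1))$. Let $\Gamma$ follow the lowest optimal path from its own position until time $s_j+k$, and let $E_j$ be the event that it has then met $\beta_j$. Off $E_j$, it continues optimally to the end of the block.

On $E_j$ we let it follow either $\alpha_j\vee\beta_j$ or $\alpha_j\wedge\beta_j$. By (5), either choice has deficit at most that of $\alpha_j$. Put
$$h_j=\max_u\mathbb E[|\alpha_j(u)-\beta_j(u)|;\ E_j],$$
where $u$ runs over the mesh times of the block. At a maximizing $u$, the two choices give values of $\mathbb E[\Gamma(u)-\Gamma(s_j)]$ that differ by $h_j$. Make a choice for which this mean has absolute value at least $h_j/2$.

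The path $\Gamma$ is efficient, so (16) gives $\sum_jh_j=o(T)$. The probability in the lemma is at most $\mathbb P(E_j^c)+(K/\delta+1)h_j/\eta$, so it remains to bound $\operatorname{Av}\mathbb P(E_j^c)$.

By Lemma 7, the average probability that $|\Gamma(s_j)-\Gamma(s_j-1)|>b$ is at most $C/b+o(1)$. Otherwise $\Gamma$ and $\beta_j$ both lie between the lowest optimal paths from $\Gamma(s_j-1)\pm b$. Proposition 8 now gives a bound $\epsilon_k$ that tends to zero and does not depend on $K$, $\delta$ or $\eta$. ∎

For a path $\gamma$ from $(0,0)$, the Bellman increments are
$$\Delta_t=R(\gamma;t,t+1)+V(t+1,\gamma(t+1))-V(t,\gamma(t)).$$
They are $\mathcal F_{t+2}$-measurable, and $\mathbb E[\Delta_t\mid\mathcal F_{t+1}]$ is nonpositive with mean $-D_t$. By (8) and (10), $|\Delta_t|$ is at most $C(Z_{t-1}+Z_t)$ plus a variable that is bounded in $L^4$.

Lemma 7 gives $\mathbb E(Z_t-\ell)^+\le C\ell^{-5}+C\bar D_t$. Truncating $Z_t$ at $\bar D_t^{-1/5}$ therefore leaves a variable bounded in $L^4$ and a remainder with mean at most $C\bar D_t$. Clip $\Delta_t$ at the resulting bound and subtract its conditional mean. We obtain martingale differences $\mu_t$ with
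$$\|\mu_t\|_4\le C,\qquad\sum_t\mathbb E|\Delta_t-\mu_t|\le C\,D(\gamma;0,T).\tag{19}$$
For an optimal path, $\mu_t=\Delta_t$.

Now let $\beta_j$ be the lowest optimal path from $(s_j,y_j)$, where $y_j=\gamma(s_j-1)$. Put $I_j=[s_j,s_{j+1}-1]$ and
$$\xi_j=R(\beta_j;I_j)-\mathbb ER(\beta_j;I_j).$$
The variable $\xi_j$ is $\mathcal F_{s_{j+1}}$-measurable and independent of $\mathcal F_{s_j}$. So the $\xi_j$ are independent, and their laws do not depend on $\gamma$.

**Lemma 12** ($L^2$ Comparison with Independent Blocks). *For efficient paths,*
$$\lim_{K\to\infty}\limsup\ T^{-1}\,\mathbb E\Big(\sum_t\mu_t-\sum_j\xi_j\Big)^2=0.$$

*Proof.* Let $M_j$ be the sum of the $\mu_t$ over $s_j-1\le t\le s_{j+1}-2$. Only $O(K)$ of the $\mu_t$ lie outside these sums. By (10)–(12) and (19),
$$\operatorname{Av}\mathbb E|M_j-R(\gamma;I_j)-gK|\le C+o(1),\qquad|\mathbb ER(\beta_j;I_j)+gK|\le C.\tag{20}$$
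The variables $(M_j-\xi_j)/\sqrt K$ are martingale differences, and they are bounded in $L^4$ by Burkholder's inequality. A centered variable that is bounded in $L^4$ is small in $L^2$ if its negative part is small in probability. So it suffices to show that, for each $\epsilon>0$ and all large $K$,
$$\limsup\operatorname{Av}\mathbb P\big(R(\gamma;I_j)<R(\beta_j;I_j)-\epsilon\sqrt K\big)\le C\epsilon.\tag{21}$$
All exceptional probabilities below are averaged over $j$.

Choose $k$ with $\epsilon_k\le\epsilon$. Let $\beta_j^\pm$ be the lowest optimal paths from $(s_j,y_j\pm b)$. By Lemma 7, we can choose $b$ so that $\beta_j^-\le\gamma\le\beta_j^+$ at time $s_j+k$, outside probability $\epsilon$. By Proposition 8, we can then choose $k'\ge k$ so that $\beta_j^\pm$ meet by time $s_j+k'$, outside probability $\epsilon$. These choices do not depend on $K$. Now take $K$ large and $\delta=1/K$.

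Let $\alpha_j^+$ follow $\beta_j^+$ until time $s_j+k$. If $\gamma\le\beta_j^+$ at that time, let it continue as $\gamma\vee\beta_j^+$, and otherwise as $\beta_j^+$. Its deficit in the block is at most that of $\gamma$. Define $\alpha_j^-$ symmetrically, and apply Lemma 11 to both. For any fixed $\eta>0$, outside probability $4\epsilon+o(1)$, we find that
$$|\gamma(u)-\beta_j(u)|\le\eta\quad\text{at all mesh times }u\in I_j':=[s_j+k',s_{j+1}-1].$$

The positions $\beta_j(u)-y_j$ are tight, and the limit in (F2) is continuous. So for small $\eta$, outside a further probability $\epsilon$,
$$R^\delta(\gamma;I_j')\ge R^\delta(\beta_j;I_j')-1\ge R(\beta_j;I_j')-1.$$
By (16), the average mean of $(R^\delta-R)(\gamma;I_j')$ is at most $1+o(1)$. The rewards of both paths over $[s_j,s_j+k']$ have average absolute mean $O(k')$. Markov's inequality now gives (21) for large $K$. ∎

**Lemma 13** (Variance Lower Bound). *For the lowest optimal path $\beta$ and $t+2\le T$, we have $\mathbb E(\Delta_t+\Delta_{t+1})^2\ge c$.*

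*Proof.* Put $y=\beta(t)$. For a constant $A$, let $E_A$ be the event that
$$S(t+1,x;t+2,z)\le-A+|x-y|-|z-x|\quad\text{for all }x,z.$$
This event is independent of $\mathcal F_{t+1}$, and we claim that $\mathbb P(E_A)\ge c_A>0$ for large $\lambda$.

We may take $y=0$. By (8), the inequality holds outside a fixed compact set with probability at least $1/2$. By continuity of $\mathcal L$ and the full support of TW, every pair $(x,z)$ has a neighborhood on which it holds with probability bounded away from zero. Finitely many neighborhoods cover the compact set. All these events are decreasing in the Poisson process, so Harris's inequality proves the claim.

Now put
$$W=\sup_z\{S(t,y;t+1,z)+9|z-y|\}-V(t,y)+f(T-t).$$
This variable is $\mathcal F_{t+1}$-measurable, and it is bounded in $L^1$ by Lemmas 4, 6 and 7. By (10),
$$V(t+2,\beta(t+2))\le f(T-t)+W'+|\beta(t+2)-y|,$$
where $W'=C\,\mathbb E[B(t+2,y)\mid\mathcal F_{t+3}]$ is independent of $\mathcal F_{t+2}$. Adding the three bounds gives $\Delta_t+\Delta_{t+1}\le W+W'-A$ on $E_A$. Since $W$, $W'$ and $E_A$ are independent, a large $A$ makes this at most $-1$ with probability bounded away from zero. ∎

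**Proposition 14** (Central Limit Theorem for the Priced Problem). *There is an absolute constant $0<\sigma^2<\infty$ such that, if $\lambda,T\to\infty$ and $D(\gamma;0,T)=o(\sqrt T)$, then*
$$T^{-1/2}\{R(\gamma;0,T)-f(T)\}\Longrightarrow N(0,\sigma^2).$$

*Proof.* Put $\sigma^2(\gamma)=T^{-1}\sum_t\mathbb E\mu_t^2$, and let $\beta$ be the lowest optimal path. By (19) and Lemma 13, $\sigma^2(\beta)$ is bounded away from zero and infinity. The laws of the $\xi_j$ do not depend on the path, so Lemma 12 gives $\sigma^2(\gamma)-\sigma^2(\beta)\to0$ for all efficient paths.

Pass to a subsequence along which $\sigma^2(\beta)\to\sigma^2$. Apply Lyapunov's theorem to $\sum_j\xi_j$ for fixed $K$, and then let $K\to\infty$. Lemma 12 gives $T^{-1/2}\sum_t\mu_t\Rightarrow N(0,\sigma^2)$. Since $R(\gamma;0,T)=V(0,0)+\sum_t\Delta_t$, the assertion follows along this subsequence from (10) and (19).

It remains to show that two sequences cannot have different limits $\sigma^2$. Consider the discrete problem of Section 5 with $\mathbf c=\mathbf 0$, with $x_0=0$ fixed, and with $H$ a multiple of $k+1$. As before, its value converges to that of the problem for $\mathcal L$, and this limit is at least $-\kappa H-C$. Fix a bounded rule for $\mathcal L$ that comes within $1$ of the limit.

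Apply this rule with $\lambda k/(k+1)$ in place of $\lambda$, generating each sheet from its Poisson strip by the coupling. Joining the chosen positions by geodesics gives a path for the parameter $\lambda$. It ends at a fresh start, so we can repeat it independently. The resulting path has deficit at most $(C/k+C/H+o(1))T$. Within each repetition, its rewards over unit intervals converge jointly in law as $\lambda\to\infty$, to a limit determined by the rule.

Let $k,H\to\infty$ slowly, in the same way along both sequences. We get efficient paths whose block rewards have asymptotically the same averaged law on the two sequences, for each fixed $K$. By (20) and the $L^4$ bound on $M_j/\sqrt K$, the two limits $\sigma^2$ differ by an amount that tends to zero as $K\to\infty$. ∎

## 7. The Ceiling Costs Less than a Fluctuation

We return to the Poisson selection problem, with $\lambda_0\to\infty$ and $T\to\infty$.

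**Proposition 15** (Sharpness of the Price Bound). *We have $\tilde v(n,m)=2\sqrt n-(\kappa+o(1))\lambda_0^{1/3}T$. Moreover, there is a $\lambda$ with $|\lambda-\lambda_0|\le\lambda_0^{2/3}$ such that*
$$U(\lambda)-\tilde v(n,m)=o(\lambda^{1/3}\sqrt T).$$

*Proof.* Take an integer $T_1$ such that $T'=T-T_1$ lies in $[\sqrt T,T/2]$. We use optimal paths of the priced problem until time $T_1$, and we then solve the selection problem that remains.

*Choice of $\lambda$.* At time $T$ the ceiling has position
$$x^*(\lambda)=\frac{T(\lambda_0^2-\lambda^2)}{2\lambda^{5/3}}.$$
At $\lambda=\lambda_0\pm\lambda_0^{2/3}$ this is asymptotic to $\mp T$, while (16) gives $\mathbb E\beta(T_1-2)=o(T)$ for the lowest optimal path. So some $\lambda$ between these values has arbitrarily close parameters $\lambda',\lambda''$ at which $\mathbb E\beta(T_1-2)-x^*$ is respectively nonnegative and negative.

The parameter only changes coordinates, so the corresponding paths $\beta',\beta''$ are also paths for $\lambda$. By taking $\lambda',\lambda''$ close enough to $\lambda$, we make the changes in rewards and positions arbitrarily small in $L^4$, and the change in $f(T)$ arbitrarily small.

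Follow $\beta'$ for $s$ units of time, and then a unit geodesic to the same position. From this fresh start, follow a copy of $\beta''$ for $T_1-2-s$ units, and then another such geodesic. Call the result $\gamma$. It ends at a fresh start at time $T_1$.

The mean of $\gamma(T_1)$ changes by $O(1)$ when $s$ increases by one, so we can choose an integer $s$ with $\mathbb E\gamma(T_1)=x^*+O(1)$. By (10)–(12) and Lemma 9, for integer $t\le T_1$,
$$\mathbb ER(\gamma;0,T_1)\ge-gT_1-C,\qquad|\mathbb E\gamma(t)-x^*|\le C(T-t),\qquad\operatorname{Var}\gamma(t)\le CT.$$

*The first stage.* Select the points collected by $\gamma$ that lie below the ceiling, simulating the Poisson points outside the rectangle. The path is above the ceiling at time $t$ only if $\gamma(t)-x^*>\lambda^{1/3}(T-t)/2$. By Chebyshev's inequality, this has probability
$$p_t\le CT\lambda^{-2/3}(T-t)^{-2}.$$
By Lemmas 4 and 7, the number of points collected in $(t-1,t]$ is at most $2\lambda+\lambda^{2/3}W_t$, where $\|W_t\|_4\le C$. The expected number of points lost is therefore at most
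$$\sum_{t\le T_1}\big(2\lambda p_t+C\lambda^{2/3}p_t^{3/4}\big)\le C\lambda^{1/3}T/T'+C\lambda^{1/6}\sqrt T.$$

*The second stage.* There remains a fresh rectangle of width $w=\lambda T'$ and height $Y^+$, where
$$Y=w+2\lambda^{2/3}(x^*-\gamma(T_1)),\qquad\mathbb E(Y-w)^2\le C\lambda^{4/3}T.$$
Write its optimal value as $2\sqrt{wY^+}-e(Y)$. For all real $Y$ we have $2\sqrt{wY^+}\ge w+Y-(Y-w)^2/w$. Adding the two stages and comparing with (7) and (12), we get
$$U(\lambda)-\tilde v(n,m)\le\mathbb Ee(Y)-g\lambda^{1/3}T'+C\lambda^{1/3}T/T'+C\lambda^{1/6}\sqrt T.\tag{22}$$

We use (22) twice. First, place $\lceil T'\rceil$ equal boxes along the diagonal of the remaining rectangle. Each box is fully visible on entry, so we can take a longest chain in each. By (F1),
$$e(Y)\le C\lambda^{1/3}T'(1+Y^+/w)^{1/6}.\tag{23}$$
With $T'=\sqrt T+O(1)$, the right side of (22) is thus $O(\lambda^{1/3}\sqrt T)$. Now $U(\lambda)\ge2\sqrt n-(\kappa+o(1))\lambda_0^{1/3}T$, and the same expression equals $U(\lambda_0)$, which is at least $\tilde v(n,m)$. This proves the formula for the mean.

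That formula holds along every sequence, so it applies uniformly to the remaining rectangle when $Y\ge w/2$. We also have $\mathbb E(Y/w-1)^2\le C\lambda^{-2/3}$. Using (23) when $Y<w/2$, we obtain
$$\mathbb Ee(Y)\le(g+\epsilon_n)\lambda^{1/3}T',$$
where $\epsilon_n\to0$ does not depend on the choice of $T'$. Let $T'/\sqrt T\to\infty$ so slowly that $\epsilon_nT'=o(\sqrt T)$. Then (22) gives the second assertion. ∎

*Proof of Theorem 3.* The mean is given by Proposition 15. With $\lambda$ as in that proposition, (7) turns a policy with mean $\tilde v(n,m)-o(\lambda_0^{1/3}\sqrt T)$ into a path with deficit $o(\sqrt T)$. Proposition 14 and (7) give the normal limit. ∎

## 8. Samples of Fixed Size

*Proof of Theorem 1.* Put $n^\pm=n\pm C\sqrt{n\log n}$ and $m^\pm=m\pm C\sqrt{m\log n}$. Attach independent Poisson arrival times $t_1<t_2<\cdots$ to the observations. With probability at least $1-n^{-4}$, we have $n^-<t_n<n^+$ and $m^-<t_{i+m}-t_i<m^+$ for all $i\le n$.

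On this event, a fixed-size policy can imitate any Poisson policy for $(n^-,m^-)$. Also, a Poisson policy for $(n^+,m^+)$ can imitate any fixed-size policy, stopping if a required observation is not visible. Hence
$$\tilde v(n^-,m^-)-o(1)\le v(n,m)\le\tilde v(n^+,m^+)+o(1),\tag{24}$$
and (3) follows from Theorem 3.

The limit (4) also follows once we show that the outer terms of (24) differ by $o(\lambda_0^{1/3}\sqrt T)$. Take $\lambda$ from Proposition 15 for $(n^-,m^-)$, and use the same $\lambda$ in (7) for $(n^+,m^+)$. Put $T^\pm=n^\pm/m^\pm=T(1+O(\sqrt{\log n/m}))$. By (12), the two upper bounds differ by
$$(T^+-T^-)\Big\{\lambda-\frac{n^-}{\lambda T^+T^-}-g\lambda^{1/3}\Big\}+\frac{n^+-n^-}{\lambda T^+}+O(\lambda^{1/3}).$$
The expression in braces is $O(\lambda^{2/3})$, and $m=\lambda_0^2T$. So the difference is
$$O\big(\lambda^{-1/3}\sqrt{T\log n}+\sqrt{\log n}+\lambda^{1/3}\big).$$
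This is $o(\lambda_0^{1/3}\sqrt T)$ because $\lambda_0\ge\log n$. ∎

*Proof of Theorem 2.* Put $Y=n^{-1/6}(L_{n,m}(\pi^*)-2\sqrt n)$.

(i) Suppose that $m\ge n/k$ for a fixed integer $k$. Divide the indices and the values into $k$ equal parts, up to rounding, and take a longest increasing subsequence in each diagonal box. This policy is feasible. Let $Y_1$ be the length obtained in the first box, centered at $2\sqrt n/k$ and divided by $n^{1/6}$. By (2), $Y_1$ converges to a positive multiple of TW.

The optimal policy is also conditionally optimal given the first window. Comparing it with the box policy gives $\mathbb E[Y\mid Y_1]\ge Y_1-C$, and so
$$\mathbb E(Y-u)^+\ge\mathbb E(Y_1-C-u)^+.$$
Since $L_{n,m}(\pi^*)\le L_n$ and $\mathbb EY\ge-C$, the variables $Y$ are tight and their positive parts are uniformly integrable. By (F3), every subsequential limit satisfies $\mathbb E(Y-u)^+\ge\exp(-Cu^{3/2})$ for large $u$. Such a law is neither degenerate nor normal, and convergence of types proves (i).

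(ii) If $m/n\to1$, use two diagonal boxes that meet at index $n-m$ and value $1-m/n$. By (2), this policy has mean $\mathbb EL_n-o(n^{1/6})$. Hence $L_n-L_{n,m}(\pi^*)=o(n^{1/6})$ in $L^1$, and $Y\Rightarrow\mathrm{TW}$.

Conversely, suppose that $Y\Rightarrow\mathrm{TW}$ along a subsequence on which $m/n$ stays away from $1$. Transfer the policy to the Poisson model as above, increasing the lookahead if necessary. For a fixed $T>1$, we get paths $\gamma$ from $(0,0)$ to $(T,0)$ such that $R(\gamma;0,T)$ and $S(0,0;T,0)$ have the same limit law. Since $R\le S$, their difference tends to zero in probability.

Fix $0<u<T-1$. Then $\gamma(u)$ nearly maximizes $x\mapsto S(0,0;u,x)+S(u,x;T,0)$. It is also unchanged when the points after time $u+1$ are resampled. Geodesics of $\mathcal L$ between fixed endpoints are almost surely unique (Dauvergne, Ortmann and Virág 2022). So (F2) and (8) imply that the position $\zeta$ at time $u$ of its geodesic from $(0,0)$ to $(T,0)$ is determined by the landscape up to time $u+1$.

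The profile $z\mapsto\mathcal L(u+1,z;T,0)$ is independent of that earlier landscape. By its Brownian Gibbs property (Corwin and Hammond 2014), the geodesic has positive conditional probability of passing to the right of any given $b$ at time $u+1$. Geodesics are ordered, so $\zeta$ is almost surely at least the position at time $u$ of the geodesic from $(0,0)$ to $(u+1,b)$. By shear invariance, that position tends to infinity in probability as $b\to\infty$. This is a contradiction. ∎

## 9. Concluding Perspective

Lookahead changes the mean and the limit law at very different scales. The off-line mean is recovered to first order just beyond $m=\sqrt n$, but the fluctuations stay normal until $m$ is a positive fraction of $n$. The proof never identifies the optimal policy. It uses the lattice identity (5), coalescence, and a symmetry that rules out drift, and these may be available in other decision problems whose state is an entire window of data.

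Some questions remain open. We have not treated positive lookahead $m=O(\sqrt n)$, where we also expect a normal limit. For samples of fixed size, our proof of (4) also misses a logarithmic range above $\sqrt n$. The error term in (3) is too large for us to replace $v(n,m)$ in (4) by an explicit centering. Finally, the constants $\kappa$ and $\sigma^2$ belong to a control problem in the directed landscape, and we do not know their values.
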